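\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Ll}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of absolute continuity in BPRE]{A short proof of absolute
continuity of the martingale limit in branching processes in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\bf Abstract.}
Let $W$ be the limit of the normalized population size of a supercritical
branching process in a stationary and ergodic environment. Damek, Gantert and
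Kolesko showed that, unless $W$ is identically $0$ or identically $1$, its law
given the environment is absolutely continuous apart from an atom at $0$, whose
mass is the extinction probability. We give a short, self-contained proof under
the same hypotheses. The bound $|F'(s)|\le 1/(1-|s|)$, valid for every
probability generating function $F$, is applied once, at a suitable generation.
It shows that the derivative of the characteristic function of $W$ is square
integrable, and Plancherel's theorem then provides the density.

\section{Introduction and statement of the main result}

For the Galton--Watson process, absolute continuity of the martingale limit $W$
on $(0,\infty)$ is classical, see \cite{KS}, \cite{A} and
\cite[Chapter I]{AN}. In a random environment, Kaplan \cite{K} studied the
question under additional conditions. Damek, Gantert and Kolesko \cite{DGK}
pointed out gaps in his argument and settled the general stationary and ergodic
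case. Recently, Chen and Zhang \cite{CZ} obtained quantitative bounds on the
density for i.i.d.\ environments satisfying boundedness assumptions. The papers
\cite{K,DGK,CZ} all proceed through the integrability of the derivative of the
characteristic function. The purpose of this note is to show that its
\emph{square} integrability is far easier to obtain, and that this gives the
main theorem of \cite{DGK} in full.

Let $\xi=(\xi_n)_{n\ge0}$ be a stationary and ergodic sequence of probability
measures on $\N_0=\{0,1,2,\dots\}$, and let $T\xi=(\xi_{n+1})_{n\ge0}$ be the
shifted sequence. We write $m_n$ for the mean of $\xi_n$ and assume that
$\log m_0$ is integrable, with
\begin{equation}\label{meanpos}
0<\mu:=\E\log m_0<\infty .
\end{equation}
Discarding a null set, we consider only environments with $0<m_n<\infty$ for
all $n$.

Given such a $\xi$, let $\P_\xi$ and $\E_\xi$ refer to the population which
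starts from one ancestor and whose members reproduce independently, those of
generation $n$ with offspring law $\xi_n$. Denote by $Z_n$ the size of
generation $n$, and put
\[
\F_n=\sigma(Z_0,\dots,Z_n),\qquad
M_n=\E_\xi Z_n=m_0\cdots m_{n-1},\qquad W_n=\frac{Z_n}{M_n}.
\]
The nonnegative martingale $(W_n)$ has a $\P_\xi$-almost sure limit $W$, and
$\E_\xi W\le1$ by Fatou's lemma. Let $\Ll_\xi$ be the law of $W$ under $\P_\xi$
and let $q(\xi)=\P_\xi(Z_n=0\text{ for some }n)$ be the extinction probability.
The result to be proved is the following.

\begin{theorem}[\cite{DGK}]\label{main}
Let $\xi$ be stationary and ergodic and assume \eqref{meanpos}. Then exactly
one of the following statements is true:
\begin{enumerate}[(i)]
\item $\Ll_\xi=\delta_0$ for a.e.\ $\xi$;
\item $\Ll_\xi=\delta_1$ for a.e.\ $\xi$;
\item for a.e.\ $\xi$ we have $q(\xi)<1$ and
$\Ll_\xi=q(\xi)\delta_0+\nu_\xi$, with an absolutely continuous measure
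$\nu_\xi$.
\end{enumerate}
\end{theorem}

The proof rests on the usual branching identities. Sorting the population by
its ancestors in generation $n$ gives
\begin{equation}\label{Wequation}
W=\frac1{M_n}\sum_{j=1}^{Z_n}W^{(n)}_j\qquad\P_\xi\text{-a.s.},
\end{equation}
where, given $\F_n$, the $W^{(n)}_j$ are independent with law $\Ll_{T^n\xi}$.
Therefore the characteristic function $\psi(t,\xi)=\E_\xi[e^{itW}]$ and the
generating function $F_n(s)=\E_\xi[s^{Z_n}]$ satisfy
\begin{equation}\label{recpsi}
\psi(t,\xi)=F_n\big(\psi(t/M_n,T^n\xi)\big).
\end{equation}
Since $\E_\xi W\le1$, the function $\psi$ is continuously differentiable in
$t$, and
\begin{equation}\label{bounded}
|\psi'(t,\xi)|\le1\qquad\text{for all }t\text{ and }\xi .
\end{equation}

Differentiating \eqref{recpsi} produces a factor $1/M_n$. We shall choose $n$
so that $M_n$ is only slightly larger than $|t|$. The remaining factors then
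turn out to be at most a small power of $|t|$, so $\psi'$ decays almost like
$1/|t|$. This is more than square integrability requires.

Besides martingale convergence, the only results used without proof are
Birkhoff's ergodic theorem, L\'evy's zero--one law and Plancherel's theorem.

\section{Further results}

A point mass will be called \emph{degenerate}. The main case of
Theorem~\ref{main} is the one in which
\begin{equation}\label{nondeg}
\P(\xi:\ \Ll_\xi\text{ is not degenerate})>0 .
\end{equation}
It is covered by the next two statements, which are proved in
Sections~\ref{sec:atom} and~\ref{sec:decay}.

\begin{theorem}\label{atom}
Under the hypotheses of Theorem~\ref{main} and \eqref{nondeg}, we have
$\P_\xi(W=0)=q(\xi)<1$ for a.e.\ $\xi$.
\end{theorem}

\begin{theorem}\label{decay}
Under the hypotheses of Theorem~\ref{main} and \eqref{nondeg}, for a.e.\ $\xi$
and every $\eps>0$,
\[
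|\psi'(t,\xi)|=O\big(|t|^{-1+\eps}\big)\qquad\text{as }|t|\to\infty .
\]
\end{theorem}

\begin{remark}
Several ingredients come from earlier work. The use of $\psi'$ goes back to the
Galton--Watson case, see \cite{KS,AN}. Damek and Mentemeier \cite{DM} derived
absolute continuity from square integrability of the derivative, as in
Lemma~\ref{plancherel} below, for fixed points of smoothing transforms. Bounding
$|\psi|$ quadratically near $0$ along return times of the environment, as in
Lemma~\ref{good}, is an idea from \cite{DGK}. Inequality \eqref{pgf} is a weak
form of the Schwarz--Pick lemma. It is also implicit in \cite{DGK}, in an
estimate whose idea is credited there to Bansaye and B\"oinghoff \cite{BB}.
Theorem~\ref{atom} is known: in \cite{DGK} it is deduced from Tanny's theorem on
normalizing constants \cite{T}. We use a standard zero--one argument instead.
\end{remark}

\begin{remark}
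The proof in \cite{DGK} has two main steps. The first shows that
$\limsup_{|t|\to\infty}|\psi(t,\xi)|<1$. The second uses this to extract an
exponentially small factor from the product of $n$ derivatives which makes up
$F_n'$. Neither step is needed here, because the crude inequality \eqref{pgf}
can be combined directly with the behaviour of $\psi$ near $0$. The longer
argument does have a by-product which ours lacks: it gives
$\psi'(\cdot,\xi)\in L^1$, and hence continuity of the density on $(0,\infty)$.
This is not part of Theorem~\ref{main}.
\end{remark}

The passage from Theorem~\ref{decay} to a density is made by the following
standard fact.

\begin{lemma}\label{plancherel}
Let $\nu$ be a probability measure on $[0,\infty)$ with finite mean and
characteristic function $\varphi$. If $\varphi'\in L^2(\R)$, then the
restriction of $\nu$ to $(0,\infty)$ is absolutely continuous.
\end{lemma}

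\begin{proof}
The finite measure $x\,\nu(dx)$ has Fourier transform $-i\varphi'$. By
Plancherel's theorem, this is also the Fourier transform of some
$g\in L^2(\R)$. The Fourier transform is injective on tempered distributions,
so $x\,\nu(dx)=g(x)\,dx$. Thus $\nu$ has density $g(x)/x$ on $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The three cases exclude each other, since $\nu_\xi\ne0$ in (iii).

Suppose that \eqref{nondeg} holds. By \eqref{bounded} and Theorem~\ref{decay}
with $\eps=1/4$, we have $\psi'(\cdot,\xi)\in L^2(\R)$ for a.e.\ $\xi$.
Lemma~\ref{plancherel} and Theorem~\ref{atom} now give (iii).

Suppose that \eqref{nondeg} fails. Then $\Ll_\xi=\delta_{\gamma(\xi)}$ for
a.e.\ $\xi$, where $\gamma(\xi)=\E_\xi W$, and \eqref{Wequation} becomes
\[
\gamma(\xi)=W_n\,\gamma(T^n\xi)\qquad\P_\xi\text{-a.s.}
\]
Taking expectations for $n=1$ gives $\gamma(\xi)=\gamma(T\xi)$, so $\gamma$ is
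a.s.\ constant by ergodicity. Letting $n\to\infty$ in $\gamma=W_n\gamma$, we get
$\gamma=\gamma^2$. Hence (i) or (ii) holds.
\end{proof}

\section{Proof of Theorem \ref{atom}}\label{sec:atom}

We begin by selecting the generations at which \eqref{Wequation} and
\eqref{recpsi} will be applied. For $0<c<1$ let
\[
S_c=\big\{\xi:\ \P_\xi(W>0)\ge c\ \text{ and }\
|\psi(u,\xi)|\le1-cu^2\text{ for all }|u|\le c\big\}.
\]
This set is measurable, as it is enough to check rational $u$.

\begin{lemma}\label{good}
Assume \eqref{meanpos} and \eqref{nondeg}. There is $c\in(0,1)$ with
$\P(S_c)>0$. For a.e.\ $\xi$, the times $n$ with $T^n\xi\in S_c$ form an
infinite sequence $n_1<n_2<\cdots$, and
\begin{equation}\label{growth}
\lim_{k\to\infty}\frac{\log M_{n_k}}{k}=\frac{\mu}{\P(S_c)}\in(0,\infty).
\end{equation}
\end{lemma}

\begin{proof}
Take $\xi$ such that $\Ll_\xi$ is not degenerate, and let $W'$ be an
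independent copy of $W$ under $\P_\xi$. Then $\P_\xi(W>0)>0$. Moreover,
$1-|\psi|\ge\frac12(1-|\psi|^2)$, so Fatou's lemma gives
\[
\liminf_{u\to0}\frac{1-|\psi(u,\xi)|}{u^2}
\ge\liminf_{u\to0}\E_\xi\Big[\frac{1-\cos(u(W-W'))}{2u^2}\Big]
\ge\frac14\,\E_\xi\big[(W-W')^2\big]>0,
\]
where the value $+\infty$ is allowed. Hence $\xi\in S_c$ for all small $c$. By
\eqref{nondeg}, one of the sets $S_{1/2},S_{1/3},\dots$ has positive
probability, and we fix the corresponding $c$.

The ergodic theorem, applied to $\1_{S_c}$ and to $\log m_0$, shows that for
a.e.\ $\xi$ the sequence $(n_k)$ is infinite, $k/n_k\to\P(S_c)$ and
$n^{-1}\log M_n\to\mu$. This proves \eqref{growth}.
\end{proof}

From now on, $c$, $\xi$ and $(n_k)$ are fixed as in Lemma~\ref{good}.

\begin{proof}[Proof of Theorem~\ref{atom}]
Keeping only the first summand in \eqref{Wequation} and using
$T^{n_k}\xi\in S_c$, we obtain
\[
\P_\xi(W>0\mid\F_{n_k})\ge c\,\1_{[Z_{n_k}\ge1]} .
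\]
The event $[Z_{n_k}\ge1]$ has positive probability because $M_{n_k}>0$, so
$\P_\xi(W=0)<1$. By L\'evy's zero--one law, the left side converges a.s.\ to
$\1_{[W>0]}$ as $k\to\infty$. Therefore $W>0$ a.s.\ on the event of survival.
Since $W=0$ on extinction, $\P_\xi(W=0)=q(\xi)$.
\end{proof}

\section{Decay of $\psi'$}\label{sec:decay}

\begin{proof}[Proof of Theorem~\ref{decay}]
For complex $s$ with $|s|<1$ and $j\ge1$ we have
\[
j|s|^{j-1}\le1+|s|+\dots+|s|^{j-1}\le\frac1{1-|s|}.
\]
Averaging with the weights $\P_\xi(Z_n=j)$ gives, for every $n$,
\begin{equation}\label{pgf}
|F_n'(s)|\le\frac1{1-|s|}.
\end{equation}

Put $a_k=cM_{n_k}$. If $0<|t|\le a_k$, then $u=t/M_{n_k}$ satisfies
$0<|u|\le c$. Since $T^{n_k}\xi\in S_c$, the point $s=\psi(u,T^{n_k}\xi)$
satisfies $1-|s|\ge cu^2>0$. We may thus differentiate \eqref{recpsi} by the
chain rule, and \eqref{bounded} and \eqref{pgf} yield
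\begin{equation}\label{key}
|\psi'(t,\xi)|
=\frac{|F_{n_k}'(s)|\,|\psi'(u,T^{n_k}\xi)|}{M_{n_k}}
\le\frac1{cu^2M_{n_k}}
=\frac{a_k}{c^2t^2}
\qquad\text{for }0<|t|\le a_k .
\end{equation}

It remains to choose $k$. By \eqref{growth}, $a_k\to\infty$ and
$\log a_k/\log a_{k-1}\to1$. So, given $\eps>0$, there is $k_0$ such that
$a_k\le a_{k-1}^{1+\eps}$ for all $k>k_0$. For $|t|>a_{k_0}$, let $k$ be the
first index after $k_0$ with $a_k\ge|t|$. Then $a_{k-1}<|t|$, hence
$a_k\le|t|^{1+\eps}$, and \eqref{key} gives
\[
|\psi'(t,\xi)|\le c^{-2}\,|t|^{-1+\eps}. \qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{A}
K.~B. Athreya, \emph{On the absolute continuity of the limit random variable in
the supercritical Galton--Watson branching process}, Proc. Amer. Math. Soc.
\textbf{30} (1971), 563--565.

\bibitem{AN}
K.~B. Athreya and P.~E. Ney, \emph{Branching processes}, Springer, 1972.

\bibitem{BB}
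V.~Bansaye and C.~B\"oinghoff, \emph{Small positive values for supercritical
branching processes in random environment}, Ann. Inst. Henri Poincar\'e Probab.
Stat. \textbf{50} (2014), 770--805.

\bibitem{CZ}
P.~Chen and M.~Zhang, \emph{Left tail asymptotics for the density of
supercritical branching processes in random environment}, preprint (2026),
arXiv:2610.25848.

\bibitem{DGK}
E.~Damek, N.~Gantert and K.~Kolesko, \emph{Absolute continuity of the
martingale limit in branching processes in random environment}, Electron.
Commun. Probab. \textbf{24} (2019), no.~42, 1--13, arXiv:1806.04902.

\bibitem{DM}
E.~Damek and S.~Mentemeier, \emph{Absolute continuity of complex martingales
and of solutions to complex smoothing equations}, Electron. Commun. Probab.
\textbf{23} (2018), arXiv:1804.02209.

\bibitem{K}
N.~Kaplan, \emph{A note on the supercritical branching processes with random
environments}, Ann. Probab. \textbf{2} (1974), 509--514.

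\bibitem{KS}
H.~Kesten and B.~P. Stigum, \emph{A limit theorem for multidimensional
Galton--Watson processes}, Ann. Math. Statist. \textbf{37} (1966), 1211--1223.

\bibitem{T}
D.~Tanny, \emph{Normalizing constants for branching processes in random
environments (B.P.R.E.)}, Stochastic Process. Appl. \textbf{6} (1978),
201--211.

\end{thebibliography}

\end{document}
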